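# Optimal bounds and strong convergence of the corrector in a population structured by age and a phenotypic trait

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the renewal equation for a population structured by age and by a trait subject to small mutations. Nordmann and Perthame factor its solution into a singular exponential and a corrector $p_\varepsilon$, and state that $p_\varepsilon$ is uniformly bounded and converges weakly along subsequences. We prove that the whole family converges strongly, for all times, and we identify the limit. The reproductive life need not be finite. We also show that the uniform bounds fail at caustics. The optimal bounds are $\varepsilon^{\kappa_-}\lesssim p_\varepsilon\lesssim\varepsilon^{-\kappa_+}$, with explicit exponents governed by the mean and the variance of the generation time. The proof regularises the solution at a scale selected by the maximum principle, and uses the gap in Jensen's inequality.

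**AMS Class. No:** 35B40, 35F21, 35Q92, 49L25.

## 1 Introduction

### 1.1 Main results

We study the density $m_\varepsilon(t,x,y)$ of individuals of age $x\ge0$ and trait $y\in\mathbb R^n$, governed by
$$
\begin{cases}\varepsilon\partial_tm_\varepsilon+\partial_x[A(x,y)m_\varepsilon]+(\rho_\varepsilon(t)+d(x,y))m_\varepsilon=0,\qquad \rho_\varepsilon=\iint m_\varepsilon\,dx\,dy,\\[1mm] A(0,y)m_\varepsilon(t,0,y)=\iint M(z)\,(b\,m_\varepsilon)(t,x,y+\varepsilon z)\,dx\,dz.\end{cases}\tag{1.1}
$$
Set
$$s(x,y)=\int_0^x\frac{dx'}{A},\qquad \ell(x,y)=\frac1A\exp\Big(-\int_0^x\frac dA\,dx'\Big),\qquad k(s,y)\,ds=b\,\ell\,dx,$$
with $k=0$ beyond the range of $s(\cdot,y)$. The principal eigenelements $\Lambda(y,\eta)$ and $Q(x,y,\eta)$ are given by $\eta\int ke^{\Lambda s}ds=1$ and $Q=\eta\,\ell\,e^{\Lambda s}$. Following Nordmann and Perthame [11], we define the corrector $p_\varepsilon$ by
$$m_\varepsilon=p_\varepsilon\exp\frac{U_\varepsilon(t,y)-\int_0^t\rho_\varepsilon}{\varepsilon},\qquad \partial_tU_\varepsilon=-\Lambda(y,\eta_\varepsilon),\qquad\eta_\varepsilon=\int M(z)e^{\frac{U_\varepsilon(t,y+\varepsilon z)-U_\varepsilon(t,y)}\varepsilon}dz.$$
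As $\varepsilon\to0$, $U_\varepsilon$ tends to the viscosity solution of
$$\partial_tU=H(y,\nabla U),\qquad H(y,p)=-\Lambda\Big(y,\int M(z)e^{p\cdot z}dz\Big).\tag{1.2}$$

Consider the probability
$$\mathbb P_{y,p}=k(s,y)M(z)e^{-H(y,p)s+p\cdot z}\,ds\,dz .$$
Under it, the generation time $s$ has mean $\bar s$ and variance $\nu$, and the mutation $z$ has mean $\bar z$ and covariance $\Sigma$. The initial growth rates are assumed to lie in a compact subinterval $[\underline q,\overline q]$ of an open interval $J$. We put
$$I=\bar z\cdot\Sigma^{-1}\bar z,\qquad\kappa(y,p)=\frac{(\nu-\bar s^2)\,I}{2(\bar s^2+\nu I)},\qquad\kappa_\pm=\sup_{H(y,p)\in J}\max(\pm\kappa(y,p),0).\tag{1.3}$$
Since $\kappa$ lies between $0$ and $\frac12(1-\bar s^2/\nu)$, we have $\kappa_+<\frac12$ and $\kappa_-<\infty$. Assumptions (A1)–(A4) are listed in section 1.5.

**Theorem 1.1 (Bounds on the corrector).** *Assume (A1)–(A3) and let $T>0$. There is $C$ such that, for small $\varepsilon$ and all $t\in[0,T]$, $x\ge0$, $y\in\mathbb R^n$,*
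$$C^{-1}\varepsilon^{\kappa_-}\,\ell\,e^{-\overline qs}\le p_\varepsilon(t,x,y)\le C\varepsilon^{-\kappa_+}\,\ell\,e^{-\underline qs}.$$

In particular, the upper bound is uniform in $\varepsilon$ when $\nu\le\bar s^2$, and the lower bound is uniform when $\nu\ge\bar s^2$.

The second result concerns the limit. The set $\mathcal R$ of regular points of $U$, recalled in section 2.3, is open and has full measure. It is a union of characteristics issued from $t=0$, and $U\in C^2(\mathcal R)$.

**Theorem 1.2 (Convergence of the corrector).** *Assume (A1)–(A4) and set $\eta=\int Me^{\nabla U\cdot z}dz$. The whole family $p_\varepsilon$ converges to $\gamma(t,y)\,Q(x,y,\eta(t,y))$:*

1. *locally uniformly for $(t,y)\in\mathcal R$, $t>0$, $x\ge0$;*
2. *strongly in $L^r_{loc}((0,\infty)\times\mathbb R_+\times\mathbb R^n)$ for $1\le r<1/\kappa_+$, hence always in $L^2_{loc}$.*

*The function $\gamma$ is the unique solution, along the characteristics in $\mathcal R$, of*
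$$\partial_t\gamma-\nabla_pH\cdot\nabla\gamma=\frac{\nu-\bar s^2}{2\bar s}\,\partial_t^2U\;\gamma,\qquad\gamma(0,y)=\frac1{\bar s}\int_0^\infty\gamma^0(s',y)\,\mathbb P(s>s')\,ds'.\tag{1.4}$$
*Here the coefficients are taken at $p=\nabla U$, and the initial weight $\gamma^0$ is written in the variable $s$.*

**Theorem 1.3 (Optimality).** *Assume (A1), (A2), and that $k$ does not depend on $y$. Let $T>0$ and $H(p_*)\in J$. There are initial data satisfying (A3), (A4), and points $t_\varepsilon<T$, $y_\varepsilon$, such that*
$$p_\varepsilon(t_\varepsilon,0,y_\varepsilon)=\varepsilon^{-\kappa(p_*)+o(1)}.$$
*Every exponent $\kappa(p_*)\in(-\frac12,\frac12)$ occurs in an example satisfying all the hypotheses of [11].*

So neither of the uniform bounds in [11, Theorem 1.2] holds in general. However, the caustics stay away from the sets $\mathcal S_t=\operatorname{argmax}U(t,\cdot)$ where the population lives.

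**Theorem 1.4 (Concentration).** *Assume (A1)–(A4), $\underline q>0$, $\max U^0=0$, and $U^0_\varepsilon\le C-c|y|$ with $c>0$. For every $t>0$:*

1. *$\{t\}\times\mathcal S_t\subset\mathcal R$.*
2. *The measures $m_\varepsilon(t)$ are bounded and tight. Each limit point has the form $\frac{Q(x,y,1)}{\int Q(x',y,1)dx'}\,dx\,\mu(dy)$, where $\mu$ is carried by $\mathcal S_t$ and $\int H(y,0)^{-1}d\mu=1$.*

*Moreover, $\rho_\varepsilon(t)\to\frac d{dt}\max_yU(t,y)$ for all but countably many $t$. On any open time interval where $\mathcal S_t=\{\bar y(t)\}$ and $D_y^2U(t,\bar y(t))$ is invertible,*
$$\dot{\bar y}=(D_y^2U)^{-1}\nabla_y\Lambda(\bar y,1)+\partial_\eta\Lambda(\bar y,1)\int zM(z)\,dz.$$

We do not prove that the exponents are attained for every trait-dependent $k$, nor that the range of $r$ is optimal.

### 1.2 The model and earlier work

In (1.1), $A$ is the speed of ageing, $b$ and $d$ are the birth and death rates, $M$ is the law of mutations, and $\rho_\varepsilon$ accounts for competition. The Hamilton–Jacobi approach to such models goes back to [6]. Equation (1.1) was studied in [12], and then in [11], which is the closest work to this one.

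In [11] the reproductive life is finite and the convergence is weak, along subsequences. The limit equation is derived formally, or for short times. That paper (we refer to the arXiv version) also states uniform bounds on $p_\varepsilon$. The proof of its Lemma 3.1 estimates $|\partial_t\eta_\varepsilon(t,y)|$ by $|\partial_t\sup_y\eta_\varepsilon(t,y)|$, which does not dominate it. The right side of (1.4) equals $\frac{\partial_\eta^2\Lambda}{2\partial_\eta\Lambda}\partial_t\eta\,\gamma$, so (1.4) is the equation proposed in [11] with the sign of that term corrected.

We use several ideas from other settings. A Hamilton–Jacobi limit is derived from the equation for the birth flux in [1]. Expansions in the region of regularity are classical for vanishing viscosity [8], and are obtained for concave parabolic selection models in [9]. Mollifying a solution of a convex equation to get a supersolution is a standard device, see [10]. The rate $\varepsilon\log\varepsilon$ for convex vanishing viscosity is proved in [4, 5] by adjoint methods. Here we compare two nonlocal approximations with each other, and we need the exact constant in front of the logarithm.

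### 1.3 A formal presentation of the method

After rescaling, $U_\varepsilon/\varepsilon$ and the logarithm of the birth flux solve two convex monotone equations, $N_0[v]=0$ and $N_1[v]=0$. On smooth approximate solutions,
$$N_1[v]-N_0[v]\approx\tfrac12(\nu-\bar s^2)\,\partial_t^2v,$$
which leads to (1.4). When characteristics focus at time $T$, the coefficient of $\gamma$ in (1.4) equals $\kappa/(T-t)$. This growth should stop when $T-t\approx\varepsilon$, which gives $\varepsilon^{-\kappa}$.

To prove the bound without information on the singularities, we mollify the solution of one equation with a Gaussian of width $\sigma$ in time. The result $u$ is a supersolution of that equation, with a margin of order $\sigma^2(\partial_t^2u)^2$. We then minimise $u-2\kappa\log\sigma$ over $\sigma$. At the minimum, $\sigma^2\partial_t^2u\approx2\kappa$, and the margin exactly pays for the difference between the two equations.

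### 1.4 Outline of the paper

Section 2 introduces the two equations and states the a priori estimates, whose proofs are postponed to section 7. Theorems 1.1–1.4 are proved in sections 3–6.

### 1.5 Assumptions

**(A1)** The functions $A\ge\underline A>0$ and $b,d\ge0$ are continuous. The kernel $M$ is a probability density with all exponential moments.

**(A2)** $J$ is a bounded open interval and $k(s,\cdot)\in C^2(\mathbb R^n)$. We have $k+|\nabla_yk|+|D_y^2k|\le\bar k(s)$, where $\int\bar k\,e^{-q_0s}ds<\infty$ for some $q_0<\inf J$.

**(A3)** Initially $p_\varepsilon=\gamma^0_\varepsilon(x,y)\,Q(x,y,\eta^0_\varepsilon)$ and $U_\varepsilon=U^0_\varepsilon\in C^2$, where $\eta^0_\varepsilon=\eta_\varepsilon(0,\cdot)$. The functions $\log\gamma^0_\varepsilon$, $\nabla U^0_\varepsilon$ and $D^2U^0_\varepsilon$ are uniformly bounded. The rate $q^0_\varepsilon=-\Lambda(y,\eta^0_\varepsilon)$ is defined and lies in $[\underline q,\overline q]\subset J$.

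**(A4)** $U^0_\varepsilon\to U^0$ in $C^2_{loc}$, and $\gamma^0_\varepsilon$ converges locally uniformly to a continuous function $\gamma^0$.

For instance, (A2) holds if $A=1$, $\inf J>0$, and $b,d$ are bounded together with two derivatives in $y$. Compared with [11], we drop the finite transit time through the support of $b$. In Theorems 1.1–1.3 we also drop the positivity of the fitness; $p_\varepsilon$ solves a linear problem, so the total mass plays no role there. On the other hand, our bounds on second derivatives in $y$ are two-sided and bear on $k$ itself.

Constants $C,c>0$ may depend on $T$, but never on $\varepsilon$, which is assumed small.

## 2 Definition and properties of $U_\varepsilon$ and of the birth flux

### 2.1 Two equations of the same form

The function $n_\varepsilon=p_\varepsilon e^{U_\varepsilon/\varepsilon}$ solves (1.1) without the term $\rho_\varepsilon$. Hence $n_\varepsilon=\ell\,B_\varepsilon(t-\varepsilon s,y)$, where
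$$B_\varepsilon(t,y)=\iint M(z)k(s,y+\varepsilon z)B_\varepsilon(t-\varepsilon s,y+\varepsilon z)\,ds\,dz\qquad(t>0),$$
and $B_\varepsilon(-\varepsilon s,y)=\gamma^0_\varepsilon\eta^0_\varepsilon e^{U^0_\varepsilon/\varepsilon-sq^0_\varepsilon}$. Let $B^*_\varepsilon$ be the solution for $\gamma^0_\varepsilon\equiv1$. By linearity and positivity, $h_\varepsilon=B_\varepsilon/B^*_\varepsilon$ lies in $[C^{-1},C]$.

We pass to fast variables $X=(t,y)$ by setting
$$v_0(X)=\varepsilon^{-1}U_\varepsilon(\varepsilon X),\qquad v_1(X)=\log B^*_\varepsilon(\varepsilon X).$$
We write $D=(\partial_t,\nabla)$, $\omega=\omega_1=(-s,z)$ and $\omega_0=(0,z)$. Define
$$\delta_0v=-s\,\partial_tv(t,y)+v(t,y+z)-v(t,y),\qquad\delta_1v=v(t-s,y+z)-v(t,y),$$
$$N_j[v](X)=\log\iint k(s,\varepsilon y+j\varepsilon z)M(z)e^{\delta_jv}\,ds\,dz .$$
Then $N_j[v_j]=0$ for $t\ge0$. For $t\le0$ we have $v_j=V_j$ (for $j=0$ this is a definition), where
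$$V_j(t,y)=\varepsilon^{-1}U^0_\varepsilon(\varepsilon y)+t\,q^0_\varepsilon(\varepsilon y)+j\log\eta^0_\varepsilon(\varepsilon y).$$
With $s$, $\ell$ and $h_\varepsilon$ evaluated at the corresponding slow points,
$$p_\varepsilon(\varepsilon t,x,\varepsilon y)=\ell\,h_\varepsilon\exp\big(v_1(t-s,y)-v_0(t,y)\big).\tag{2.1}$$

By (A3), $\int ke^{-q^0_\varepsilon s}ds\ge c$. Together with (A2), this gives the following fact. For $-s\sup J\le\varphi(s)\le-s\inf J$, the functions $k(\cdot,y)e^\varphi$ have mass comparable to $1$, have uniform exponential tails, and are uniformly integrable. In particular $c\le\bar s,\nu\le C$.

Call an exponent $\varphi(s,z)$ *tame* if
$$-C(1+|\omega|)\le\varphi\le C(1+|z|)-s\inf J .$$
For such exponents, $\iint kMe^\varphi$ is comparable to $1$ and $\iint\bar kMe^{\varphi+c|\omega|}\le C$. If two tame exponents differ by at most $\alpha(1+|\omega|)^m$, the corresponding integrals and moments differ by $O(\alpha)$. We use this constantly.

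Finally, set
$$\Phi(y,q)=\log\int ke^{-qs}ds,\qquad G(y,q,p)=\Phi(y,q)+\log\int Me^{p\cdot z}dz .$$
Then $G(y,H,p)=0$, $\partial_qG=-\bar s$ and $\nabla_pG=\bar z$, so that
$$\nabla_pH=\bar z/\bar s,\qquad D_p^2H=(\Sigma+\nu\,\nabla_pH\otimes\nabla_pH)/\bar s.\tag{2.2}$$
Multiplying $\partial_q^2\Phi$ by a cutoff supported near $\bar J$, we extend $\Phi$ from $\mathbb R^n\times J$ to a $C^2$ function $\Phi^\sharp$ on $\mathbb R^n\times\mathbb R$. It is convex in $q$, and $-C\le\partial_q\Phi^\sharp\le-c$.

### 2.2 A priori estimates and comparison

**Proposition 2.1.** *The functions $v_j$ exist and are continuous. For each $T$:*

1. *$\underline q\le\partial_tv_j\le\overline q$ on $\mathbb R\times\mathbb R^n$;*
2. *$|v_j(t,y+h)-v_j(t,y)|\le C(1+|h|)$ for $|t|\le T/\varepsilon$;*
3. *$|N_j[V_j]|\le C\varepsilon|t|$ and $v_j\ge V_j-C(1+\varepsilon t^2)$ for $|t|\le T/\varepsilon$;*
4. *$v_0(X+h)+v_0(X-h)-2v_0(X)\ge-C\varepsilon|h|^2$ for $0\le t\le T/\varepsilon$ and $h\in\mathbb R^{1+n}$, $|h|\le1/\varepsilon$.*

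We use the maximum principle in two forms. Put $R_\varepsilon=\varepsilon^{-1/4}$.

**Lemma 2.2.** *Let $\underline q\le\partial_tw\le\overline q$. Let $\theta(t)$ be $C^1$ and nondecreasing, with $\theta'\ge\theta'(t)/2$ on $[t-1,t]$. If $j=0$, assume that $w$ and $\phi$ are differentiable in time at $X=(t,y)$. Suppose that $f=w-\phi-\theta$ satisfies*
$$f\le f(X)+\varepsilon\ \text{ on }[t-R_\varepsilon,t]\times\mathbb R^n,\qquad f(\cdot,y)\le f(X)\ \text{ on }[t-R_\varepsilon,t].$$
*Then, at $X$,*
$$N_j[\phi]\ge N_j[w]+\log(1+c\,\theta'(t))-C\varepsilon.\tag{2.3}$$
*Consequently, suppose that $f$ is continuous and bounded above on $[-R_\varepsilon,T']\times\mathbb R^n$, and that (2.3) fails everywhere for $0<t\le T'$. Then $f\le\varepsilon+\sup_{-R_\varepsilon\le t\le0}f$ on this set.*

**Lemma 2.3.** *Let $0<t\le T/\varepsilon$, $R\ge1$ and $\mathcal B=[t-R,t]\times\bar B_R(y)$. Let $\phi\in C^2(\mathcal B)$ satisfy $\partial_t\phi\in J$ and $|\nabla\phi|\le C$. If $v_j-\phi$ attains its maximum over $\mathcal B$ at $X$, then at $X$*
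$$G(\varepsilon y,D\phi)+\tfrac12\mathbb E[\omega_j\cdot D^2\phi\,\omega_j]+j\varepsilon\,\bar z\cdot\nabla_yG\ge-C\Big(\operatorname*{osc}_{\mathcal B}D^2\phi+\sup_{\mathcal B}|D^2\phi|^2+\varepsilon^2+e^{-cR}\Big).$$
*Here $\mathbb E$ and $\bar z$ refer to the probability proportional to $k(s,\varepsilon y)M(z)e^{\omega\cdot D\phi(X)}$. At a minimum, the same inequality holds with the left side replaced by its opposite.*

### 2.3 Asymptotics and regular points

Assume (A4) and fix $T$. By Proposition 2.1, the families $\varepsilon v_j(\cdot/\varepsilon)$ are relatively compact for local uniform convergence, and their limits are Lipschitz. Let $L$ be larger than the Lipschitz constant.

Replace $\Phi$ by $\Phi^\sharp$ in the definition of $H$, and add $(|p|-L)_+^4$. This gives a $C^2$ Hamiltonian that is superlinear and has positive definite Hessian in $p$. It agrees with $H$ where $|p|\le L$ and $H\in J$. By Lemma 2.3, every limit is a viscosity solution of (1.2) for this Hamiltonian. By uniqueness, both families converge locally uniformly to the same function $U$. It is semiconvex by Proposition 2.1(4).

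We recall the classical facts for such Hamiltonians and $C^2$ Lipschitz data [3, Chapter 6]. The function $U$ is the value of a maximisation problem over curves, and the optimal curves are characteristics $Y(t,a)$, with $Y(0,a)=a$ and $\dot Y=-\nabla_pH$. A point is *regular* if exactly one optimal curve ends there and $\partial_aY$ is invertible there. The set $\mathcal R$ of regular points is open in $[0,\infty)\times\mathbb R^n$ and contains $\{t=0\}$, and $U\in C^2(\mathcal R)$. Every point of an optimal curve, except possibly its endpoint, is regular. The complement of $\mathcal R$ is negligible, by the theorems of Rademacher and Sard.

## 3 Bounds on the corrector – proof of Theorem 1.1

Fix $T$ and $\{i,j\}=\{0,1\}$. We bound $v_j$ from above in terms of $v_i$. If $j=1$, we read $\pm$ as $+$. If $j=0$, we read it as $-$.

### 3.1 Regularisation

Let $\hat t$ be the projection of $t$ on $[-1/\varepsilon,(T+2)/\varepsilon]$, and set
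$$v(t,y)=v_i(\hat t,y)+\underline q\,(t-\hat t).$$
Then $v$ satisfies statements 1 and 2 of Proposition 2.1 for all $t$. Also, for all $t$,
$$v\ge V_i-C(1+\varepsilon t^2),\qquad|N_i[v]|\le C\varepsilon\big(1+\operatorname{dist}(t,[0,(T+1)/\varepsilon])\big).$$

Let $Z=(Z_0,Z')$ be a standard Gaussian vector in $\mathbb R^{1+n}$, with expectation $E$. For $1\le\sigma\le\varepsilon^{-1/2}$, put
$$\varsigma=\sigma^{3/4},\qquad\xi=(\xi_0,\xi')=(\sigma Z_0,\varsigma Z'),\qquad u_\sigma=E\,v(\cdot+\xi).$$
The bound on $N_i[v]$ and the Gaussian tail give, for $0\le t\le T/\varepsilon$,
$$\big(E\,|N_i[v](X+\xi)|^2\big)^{1/2}\le C\lambda(t),\qquad\lambda(t)=\varepsilon+\frac{\sqrt\varepsilon}{1+\varepsilon t^2}.\tag{3.1}$$

For a multi-index $\beta=(\beta_0,\beta')$, let $\sigma_\beta=\sigma^{\beta_0}\varsigma^{|\beta'|}$, and let $\mathrm{He}_\beta$ be the Hermite polynomial. Then
$$\sigma_\beta\,\partial^\beta u_\sigma=E[\mathrm{He}_\beta(Z)\,v(\cdot+\xi)],\qquad\sigma_\beta|D^m\partial^\beta u_\sigma|\le C\varsigma^{1-m}\quad(m\ge1).\tag{3.2}$$
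For the inequality, choose a variable that is differentiated in $D^m$. In the Hermite formula, subtract the value of $v$ obtained by setting that component of $\xi$ to zero.

Finally, $D^2U^0_\varepsilon$ and $\nabla q^0_\varepsilon$ are bounded, so the lower bound on $v$ gives
$$u_\sigma\ge V_0-C\qquad\text{for }-R_\varepsilon\le t\le0.\tag{3.3}$$

**Proposition 3.1.** *There are $\sigma_0$ and $C$ such that, for $\sigma_0\le\sigma\le\varepsilon^{-1/2}$ and $0\le t\le T/\varepsilon$,*
$$v_j\le u_\sigma+\kappa_\pm\log\frac1{\varepsilon\sigma^2}+C.$$

Since $u_{\sigma_0}\le v_i+C$, this gives
$$-\kappa_-\log\tfrac1\varepsilon-C\le v_1-v_0\le\kappa_+\log\tfrac1\varepsilon+C .$$
Theorem 1.1 then follows from (2.1) and Proposition 2.1(1).

### 3.2 The gap in Jensen's inequality

**Lemma 3.2.** *Let $\langle\cdot\rangle$ be the expectation under a probability in $(s,z)$. Let $g$ and $\alpha$ be functions of $(Z,s,z)$ such that $E\langle g^2\rangle\le C$, $\langle\alpha\rangle=0$, $E\langle\alpha^2\rangle=1$ and $E\langle\alpha^6\rangle\le C$. Set*
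$$\Gamma=E[\log\langle e^g\rangle-\langle g\rangle],\qquad\mathsf m=E\langle\alpha g\rangle .$$
*Then $\mathsf m^2\le C\Gamma$ and $\mathsf m^2\le2\Gamma+C\Gamma^{3/2}$.*

*Proof.* For $\tau\in\mathbb R$, let $\hat\alpha=\alpha\mathbf 1_{|\tau\alpha|\le1/4}$ and $\chi=\tau(\hat\alpha-\langle\hat\alpha\rangle)$. Then $|\chi|\le\frac12$ and $\langle\chi\rangle=0$. Jensen's inequality for the density $1+\chi$ gives
$$\log\langle e^g\rangle-\langle g\rangle\ge\langle\chi g\rangle-\langle(1+\chi)\log(1+\chi)\rangle\ge\langle\chi g\rangle-\tfrac12\langle\chi^2\rangle-\langle|\chi|^3\rangle.$$
We have $E\langle\chi^2\rangle\le\tau^2$, $E\langle|\chi|^3\rangle\le C|\tau|^3$ and $|\alpha-\hat\alpha|\le16\tau^2|\alpha|^3$. Therefore
$$\Gamma\ge\tau\mathsf m-\tfrac12\tau^2-C|\tau|^3 .$$
As $|\mathsf m|\le C$, the choice $\tau=c\,\mathsf m$ gives the first claim. The choice $\tau=\mathsf m$ then gives the second. ∎

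### 3.3 Proof of Proposition 3.1

Let $K$ and $\sigma_0$ be large. The constants in Steps 1–4 depend on neither. Set
$$\psi(\sigma)=\kappa_\pm\log\frac1{\varepsilon\sigma^2}+20\,\sigma^{-1/20},\qquad f(t,y,\sigma)=v_j-u_\sigma-\psi(\sigma)-K\int_0^t\lambda,$$
on $[-R_\varepsilon,T/\varepsilon]\times\mathbb R^n\times[\sigma_0,\varepsilon^{-1/2}]$.

For fixed $\varepsilon$, the function $f$ is bounded. Choose $y$ such that $\max_{t,\sigma}f(t,y,\sigma)\ge\sup f-\varepsilon$, and let $(t,\sigma)$ attain this maximum. If $t\le0$, we conclude by (3.3), because $\int_0^{T/\varepsilon}\lambda\le C$.

We therefore assume $t>0$ and seek a contradiction. Write $u=u_\sigma$ and $X=(t,y)$. Lemma 2.2 gives
$$N_j[u](X)\ge(cK-C)\lambda,\qquad\lambda=\lambda(t).\tag{3.4}$$

**Step 1. Averaging the equation.** Let $P$ be the probability proportional to $k(s,\varepsilon y+i\varepsilon z)M(z)e^{\delta_iu(X)}$, with expectation $\langle\cdot\rangle$. Put
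$$g=\delta_iv(X+\xi)-\delta_iu(X),\qquad\Gamma_Z=\log\langle e^g\rangle-\langle g\rangle,\qquad\Gamma=E\,\Gamma_Z.$$
Then $Eg=0$, $|g|\le C(1+|\omega|)$ and $0\le\Gamma_Z\le C$. Expanding in the trait variable of $k$, we find
$$N_i[v](X+\xi)=N_i[u](X)+\langle g\rangle+\Gamma_Z+\varepsilon\,\xi'\cdot\Theta_Z+O(\varepsilon^2|\xi'|^2).\tag{3.5}$$
Here $\Theta_Z$ is the mean of $\nabla_y\log k$ under $P_Z=e^gP/\langle e^g\rangle$.

Since $k\ge0$ and $|D^2_yk|\le\bar k$, we have $|\nabla_yk|^2\le2k\bar k$. So $\nabla_y\log k$ is bounded in $L^2(P)$ and in $L^2(P_Z)$. Moreover, $\Gamma_Z$ is the relative entropy of $P$ with respect to $P_Z$, and hence dominates $\int(\sqrt{dP}-\sqrt{dP_Z})^2$. By the Cauchy–Schwarz inequality,
$$|\Theta_Z-\langle\nabla_y\log k\rangle|\le C\sqrt{\Gamma_Z}.$$

We take the expectation of (3.5), first as it stands and then after multiplication by $Z_0$. Using (3.1), (3.2) and $E|Z_0|\Gamma_Z\le C\Gamma^{3/4}$, we obtain
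$$|N_i[u](X)+\Gamma|\le C(\lambda+\varepsilon\varsigma\sqrt\Gamma),\qquad\sigma|\langle\delta_i\partial_tu\rangle|\le C(\Gamma^{3/4}+\lambda+\varepsilon\varsigma).\tag{3.6}$$

**Step 2. The gap controls the derivatives.** By (3.2), $\delta_iu=\omega\cdot Du(X)+O(|\omega|^2/\varsigma)$. The moments of $P$ are therefore within $O(1/\varsigma)$ of those of the product probability proportional to $k(s,\varepsilon y)M(z)e^{\omega\cdot Du(X)}$. For large $\sigma_0$, the covariance matrix of $\omega$ under $P$ is thus comparable to the identity.

Apply Lemma 3.2 with $\alpha$ proportional to $\mathrm{He}_\beta(Z)\,(\omega-\langle\omega\rangle)\cdot\mathbf e$, where $\mathbf e$ is a unit vector. This gives
$$\sigma_\beta\,|\operatorname{Cov}_P(\omega,\delta_i\partial^\beta u)|\le C\sqrt\Gamma,\qquad|\beta|=1,2.\tag{3.7}$$

For $|\beta|=2$, (3.2) gives $\sigma_\beta\delta_i\partial^\beta u=\sigma_\beta\,\omega\cdot D\partial^\beta u(X)+O(|\omega|^2/\varsigma)$. Hence (3.7) yields
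$$\sigma_\beta|D\partial^\beta u(X)|\le C(\sqrt\Gamma+1/\varsigma),\qquad|\beta|=2 .$$
Set $\varrho=\sqrt\Gamma/\varsigma+\varsigma^{-2}$. The last estimate, and (3.2) with $m=3$, show that
$$\sigma_\beta|D^2\partial^\beta u(X+h)|\le C\varrho\,(1+|h|)\qquad\text{for }|\beta|=1\text{ and all }h.\tag{3.8}$$
Using (3.7) again, we get $\sigma_\beta|D\partial^\beta u(X)|\le C(\sqrt\Gamma+\varrho)$ for $|\beta|=1$.

Now introduce
$$\mu=\sigma\sqrt\Gamma,\qquad W=(W_0,W')=\sigma^2D\partial_tu(X).$$
Since $\sigma\varrho\le(1+\mu)\sigma^{-1/2}$, we have proved
$$|W|\le C(1+\mu),\qquad\varsigma^2|\Delta_yu(X)|\le C(1+\mu)\sigma^{-1/4},\tag{3.9}$$
$$\sigma^2\delta_i\partial_tu=\omega\cdot W+O\big((1+\mu)\sigma^{-1/2}(1+|\omega|)^3\big).\tag{3.10}$$

**Step 3. Comparing the two operators.** We have
$$\delta_1u-\delta_0u=-\int_0^s[\partial_tu(t-s',y+z)-\partial_tu(t,y)]\,ds' .$$
By (3.8),
$$\sigma^2(\delta_1u-\delta_0u)=\tfrac12s^2W_0-s\,z\cdot W'+O\big((1+\mu)\sigma^{-1/2}(1+|\omega|)^4\big).$$
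Both exponents are tame, and the shift in $k$ costs $O(\varepsilon)$. Hence
$$N_j[u]-N_i[u]=\langle\delta_ju-\delta_iu\rangle+O\big(\sigma^{-4}(1+\mu)^2+\varepsilon\big).$$
We combine this with (3.4) and (3.6), and use $\mu\le C\sigma$ and $\varepsilon\le\sigma^{-2}$. This gives
$$\mu^2+(cK-C)\sigma^2\lambda\le\pm\big\langle\tfrac12s^2W_0-s\,z\cdot W'\big\rangle+C(1+\mu)\sigma^{-1/4}.\tag{3.11}$$
The right side is at most $C(1+\mu)$. Fixing $K$ large, we conclude that
$$\mu\le C,\qquad\sigma^2\lambda<1.$$
Since $\lambda>\varepsilon$, this also shows that $\sigma<\varepsilon^{-1/2}$.

**Step 4. The exact constants.** Let $p=\nabla u(X)$. By (3.6),
$$G(\varepsilon y,Du(X))=N_i[u](X)+O(1/\varsigma)=O(1/\varsigma).$$
So $H(\varepsilon y,p)=\partial_tu(X)+O(1/\varsigma)$, which belongs to $J$ for large $\sigma_0$. We may thus replace the moments of $P$ by those of $\mathbb P_{\varepsilon y,p}$, at a cost $O(1/\varsigma)$.

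The second estimate in (3.6), together with (3.10), gives
$$\bar z\cdot W'=\bar sW_0+O(\sigma^{-1/4}).\tag{3.12}$$
Hence (3.11) becomes
$$\mu^2\le\pm\tfrac12(\nu-\bar s^2)W_0+C\sigma^{-1/4}.\tag{3.13}$$

Next we use the second claim of Lemma 3.2, with $\alpha$ proportional to $Z_0\,(\omega-\langle\omega\rangle)\cdot W$. By (3.10),
$$\nu W_0^2+W'\cdot\Sigma W'\le2\mu^2+C\sigma^{-1/2}.\tag{3.14}$$
(This is trivial if $W=0$.) Since $(\bar z\cdot W')^2\le I\;W'\cdot\Sigma W'$, estimates (3.12) and (3.14) imply
$$(\bar s^2+\nu I)W_0^2\le2I\mu^2+C\sigma^{-1/4}.\tag{3.15}$$

**Step 5. The choice of scale.** As $\sigma<\varepsilon^{-1/2}$, we have $\partial_\sigma f\le0$ at the maximum point. By (3.9), this reads
$$2\kappa_\pm+\sigma^{-1/20}\le\sigma\partial_\sigma u=W_0+\tfrac34\varsigma^2\Delta_yu=W_0+O(\sigma^{-1/4}).$$
For large $\sigma_0$ we get $W_0-2\kappa_\pm\ge\frac12\sigma^{-1/20}$. Then (3.14) gives $\mu^2\ge c\,\sigma^{-1/10}$.

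Multiply (3.13) by $W_0>0$. If $\pm(\nu-\bar s^2)>0$, we use (3.15) and the definition (1.3). Otherwise we drop that term. In both cases,
$$W_0\,\mu^2\le2\kappa_\pm\mu^2+C\sigma^{-1/4}.$$
Hence $c\,\sigma^{-3/20}\le C\sigma^{-1/4}$, which is false when $\sigma_0$ is large. ∎

### 3.4 An integral bound

**Corollary 3.3.** *As a function of the slow variables, $e^{v_1-v_0}$ is bounded in $L^r_{loc}((0,\infty)\times\mathbb R^n)$ for $r<1/\kappa_+$.*

*Proof.* Take $i=0$. By Proposition 2.1(4) and the symmetry of $\xi$, we have $u_\sigma-v_0\ge-C\varepsilon\sigma^2$. For increments $|\xi|>1/\varepsilon$, the linear growth of $v$ suffices.

Integrate $u_\sigma-v_0$ against a smooth cutoff in the slow variables, and move the convolution onto the cutoff. The result is $O(\varepsilon\sigma^2)$. So, in a given compact set, $u_\sigma-v_0\le1$ outside a set of measure $C\varepsilon\sigma^2$. Outside that set, Proposition 3.1 gives
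$$e^{v_1-v_0}\le C(\varepsilon\sigma^2)^{-\kappa_+}.$$
For $\sigma=\sigma_0$ this bound holds everywhere. Summing over dyadic values of $\sigma$ proves the claim. ∎

## 4 Asymptotics of the corrector – proof of Theorem 1.2

### 4.1 Expansion near a regular characteristic

In this subsection $(t,y)$ are slow variables, and $v_j$ is evaluated at $(t,y)/\varepsilon$.

Fix a point of $\mathcal R$. Let $\mathcal T$ be a thin closed tube of characteristics around its optimal curve, continued slightly beyond that point and to slightly negative times. The method of characteristics gives classical solutions $\bar U_\varepsilon$ of (1.2) in $\mathcal T$ with data $U^0_\varepsilon$. By (A4), they converge in $C^2(\mathcal T)$, and the limit is $U$ for $t\ge0$.

Define $w_j$ along characteristics by
$$\bar s\,\frac{dw_j}{dt}=F_j:=\tfrac12\mathbb E[\omega_j\cdot D^2U\,\omega_j]+j\,\bar z\cdot\nabla_yG,\qquad w_j(0,y)=j\log\eta(0,y).$$
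Differentiating (1.2) in time gives $\bar z\cdot\nabla\partial_tU=\bar s\,\partial_t^2U$. Therefore
$$F_1-F_0=\tfrac12(\nu-\bar s^2)\,\partial_t^2U+\bar z\cdot\nabla_yG.\tag{4.1}$$

**Proposition 4.1.** *Let $(t_\varepsilon,y_\varepsilon)\to(t_*,y_*)$ in the interior of $\mathcal T$, with $t_\varepsilon\ge-\varepsilon R_\varepsilon$. Then $(v_j-\bar U_\varepsilon/\varepsilon)(t_\varepsilon,y_\varepsilon)\to w_j(t_*,y_*)$.*

*Proof.* Let $Y_\varepsilon$ be the characteristic of $\bar U_\varepsilon$ through $(t_\varepsilon,y_\varepsilon)$, and let $Y$ be its limit. Set $\zeta=e^{Kt}|y-Y_\varepsilon(t)|^2$. For large $K$,
$$\partial_t\zeta-\nabla_pH(y,\nabla\bar U_\varepsilon)\cdot\nabla\zeta\ge\zeta,\qquad|D\zeta|^2\le C\zeta.$$
Given $\delta'>0$, choose a smooth function $w(t)$ such that
$$w(0)=w_j(0,Y(0)),\qquad\delta'\le\tfrac d{dt}[w-w_j(t,Y(t))]\le2\delta' .$$
Put $\phi=\bar U_\varepsilon+\delta\zeta+\varepsilon w$, with $0<\delta\ll\delta'$.

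For $-\varepsilon R_\varepsilon\le t\le0$, we have $v_j-\bar U_\varepsilon/\varepsilon=j\log\eta^0_\varepsilon(y)+o(1)$. Hence, for these times,
$$v_j-\phi/\varepsilon\le C|y-Y_\varepsilon|-\delta\zeta/\varepsilon+o(1)\le o(1).$$

Suppose that, along a sequence, the maximum of $v_j-\phi/\varepsilon$ over $\mathcal T\cap\{-\varepsilon R_\varepsilon\le t\le t_\varepsilon\}$ exceeds $\delta'$. It is then attained at a positive time. There $\zeta\to0$, because $\varepsilon v_j-\bar U_\varepsilon\to0$ uniformly. So Lemma 2.3 applies with $R=R_\varepsilon$, and gives
$$-o(\varepsilon)\le G(y,D\phi)+\varepsilon F_j+C\delta\varepsilon\le-\bar s\,\delta\zeta+C\delta^2\zeta-\varepsilon(\bar s\,w'-F_j)+C\delta\varepsilon+o(\varepsilon).$$
For small $\delta$ the right side is at most $-c\,\delta'\varepsilon$, a contradiction.

As $\zeta(t_\varepsilon,y_\varepsilon)=0$, the upper limit is at most $w_j(t_*,y_*)+C\delta'$. The lower limit is treated in the same way, with the signs of $\delta$ and $\delta'$ reversed. ∎

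It follows that $\delta_1v_1\to\omega\cdot DU$ for each $\omega$, locally uniformly in $\mathcal R$. Likewise $\eta_\varepsilon\to\eta$.

### 4.2 The initial layer

We show that $h_\varepsilon(t_\varepsilon,y_\varepsilon)\to\gamma(0,a)$ whenever $(t_\varepsilon,y_\varepsilon)$ tends to a regular point with $t>0$. Here $a$ is the foot of the characteristic, and $\gamma(0,\cdot)$ is given by (1.4).

In fast variables and for $t>0$,
$$h_\varepsilon(X)=\int h_\varepsilon(X+\omega)\,P_X(d\omega),\qquad P_X=k(s,\varepsilon y+\varepsilon z)M(z)e^{\delta_1v_1(X)}ds\,dz,$$
and $P_X$ is a probability. Thus $h_\varepsilon(X)$ is the mean of $\gamma^0_\varepsilon$ at the first point with $t\le0$ of the Markov chain with steps $P_X$.

The steps have uniform exponential moments, and $s\ge c$ with probability at least $c$. So on average the chain visits each unit time interval $O(1)$ times, and makes $O(1/\varepsilon)$ steps in all.

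By Proposition 4.1, $P_X\to\mathbb P_{y,\nabla U}$ in total variation, uniformly in a thinner tube. The mean step therefore tends to $(-\bar s,\bar z)$, which is tangent to the characteristics. Take a $C^1$ function $\Xi$ of the slow variables, with values in $[0,1]$, that is constant along the characteristics of this tube, vanishes only on the one issued from $a$, and equals $1$ outside a still thinner tube. Its expected increment is $o(\varepsilon)$ per step.

Fix a large $\vartheta$, and stop the chain when its fast time first drops below $\vartheta$. The mean of $\Xi$ at that point tends to $0$, so the slow position tends to $(0,a)$ in probability. The fast time lies in $[\vartheta/2,\vartheta]$, except with probability $Ce^{-c\vartheta}$.

From such a point, the number of remaining steps is tight. These steps converge in total variation to independent steps of law $\mathbb P_{a,\nabla U^0(a)}$. Since $s$ has a density, (A4) shows that $h_\varepsilon-\bar h(t)\to0$ at such points, where
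$$\bar h(t)=\mathbb E\,\bar h(t-s)\quad(t>0),\qquad\bar h(-s')=\gamma^0(s',a).$$
This renewal equation has the continuous, exponentially decaying source $\mathbb E[\gamma^0(s-t,a)\mathbf 1_{s>t}]$. By the key renewal theorem [7, XI.1], $\bar h(t)$ tends, as $t\to\infty$, to the integral of the source divided by $\bar s$. This limit is $\gamma(0,a)$. Letting $\vartheta\to\infty$ proves the claim.

### 4.3 Conclusion

By (2.1), $p_\varepsilon\to\gamma Q$ locally uniformly on $\mathcal R\cap\{t>0\}$, with
$$\gamma=\gamma(0,a)\,e^{w_1-w_0}/\eta .$$
Along a characteristic, $\partial_tU$ is constant and $-\log\eta=\Phi(y,\partial_tU)$. So $-\log\eta$ has derivative $-\bar z\cdot\nabla_yG/\bar s$. Together with (4.1), this gives (1.4). The solution is unique because (1.4) is a linear ordinary differential equation on each characteristic.

Finally, $p_\varepsilon\le C\ell e^{-\underline qs}e^{v_1-v_0}$. Corollary 3.3 and Vitali's theorem give the convergence in $L^r_{loc}$. ∎

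## 5 Optimality of the exponents – proof of Theorem 1.3

### 5.1 Focusing data

Take $\gamma^0_\varepsilon=1$ and $U^0_\varepsilon=U^0+c_\varepsilon$, with constants $c_\varepsilon\to0$ that play no role. Let $U^0$ be smooth, satisfy (A3), and be such that
$$D^2U^0\le\big(T\,D^2H(\nabla U^0)\big)^{-1}\ \text{on }\mathbb R^n,\quad\text{with equality near a point }a_*\text{ where }\nabla U^0=p_*.\tag{5.1}$$
An example is the Legendre transform of $TH+\iota$. Here $\iota$ is smooth and convex on a small ball centred at $p_*$, vanishes near $p_*$, and tends to $+\infty$ at the boundary.

For $0\le t<T$, the map $a\mapsto a-t\nabla H(\nabla U^0(a))$ is a diffeomorphism. So $U$ is smooth for these times, and $|D^2U|\le C/(T-t)$. The characteristics starting near $a_*$ all meet at time $T$, at a point which we take as the origin.

Return to fast variables. Set $\mathcal U(X)=U(\varepsilon X)/\varepsilon$ and $\tau=T/\varepsilon-t$. Extend $\mathcal U$ affinely in time for $t<0$. Then $|N_j[\mathcal U]|\le C/\tau$ for $t>0$ and $\tau\ge1$. We apply Lemma 2.2 in both directions, with $\theta=K\log(T/(\varepsilon\tau))$, and obtain
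$$|v_j-\mathcal U|\le C\log(1/\varepsilon)\qquad\text{for }t\ge0,\ \tau\ge1.\tag{5.2}$$

Let $\xi=y/\tau$ and $\xi_*=\nabla H(p_*)$. In a cone $|\xi-\xi_*|\le\delta_0$, we have
$$\nabla H(\nabla\mathcal U)=\xi,\qquad D^2_y\,\mathcal U=(\tau D^2H)^{-1},\qquad|D^3\mathcal U|\le C/\tau^2 .$$
From now on we use these formulas also for $-R_\varepsilon\le t\le0$, which changes $\mathcal U$ by $o(1)$. In the cone,
$$\tfrac12\mathbb E[\omega_j\cdot D^2\mathcal U\,\omega_j]=\bar s\,a_j(\xi)/\tau$$
for smooth functions $a_j$. By (4.1) and (2.2),
$$a_1(\xi_*)-a_0(\xi_*)=\frac{\nu-\bar s^2}{2\bar s}\;\xi_*\cdot(D^2H)^{-1}\xi_*=\kappa(p_*).\tag{5.3}$$

### 5.2 Barriers

Let $\tau_1=\log^2(1/\varepsilon)$ and $0<\delta\ll\delta'$. On the part of the cone where $t\ge-R_\varepsilon$ and $\tau\ge\tau_1$, set
$$\zeta=\delta\tau_1\Big(1+\frac{\tau_1}\tau\Big)|\xi-\xi_*|^2,\qquad\phi=\mathcal U+\zeta+(a_j(\xi_*)+\delta')\log\frac T{\varepsilon\tau}.$$
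Since $\xi$ is constant along characteristics,
$$(\partial_t-\xi\cdot\nabla)\zeta=\delta\,\frac{\tau_1^2}{\tau^2}|\xi-\xi_*|^2,\qquad|D\zeta|^2\le C\delta^2\frac{\tau_1^2}{\tau^2}|\xi-\xi_*|^2,\qquad|D^2\zeta|\le\frac{C\delta}\tau.$$

For $t\le0$ we have $v_j-\phi\le C$. Suppose that the maximum of $v_j-\phi$ is larger along a sequence. At the maximum point, $t>0$, and $\zeta\le C\log(1/\varepsilon)$ by (5.2). Hence $\xi\to\xi_*$ there. Lemma 2.3 applies with $R=\min(\sqrt\tau,R_\varepsilon)$. For small $\delta$ it gives
$$0\le(-\bar s\,\delta'+C\delta+o(1))/\tau,$$
which is impossible. So $v_j\le\phi+C$. Reversing the signs of $\delta$ and $\delta'$ gives the matching lower bound.

Since $\delta'$ is arbitrary, at the point $\tau=\tau_1$, $\xi=\xi_*$ we have
$$v_j=\mathcal U+(a_j(\xi_*)+o(1))\log(1/\varepsilon).$$
With (5.3) and (2.1), this proves the first assertion of Theorem 1.3.

### 5.3 Examples under the hypotheses of [11]

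Take $n=1$, $A=d=1$, and $M$ the standard Gaussian. Let $\pi$ be a smooth probability density with compact support in $(0,\infty)$. Choose $b$ so that $k(s)=\pi(s)e^{q_*s-1/2}$, with $q_*$ large enough that $\int k>1$. Then $H\ge H(0)>0$ on $\mathbb R$.

At $p_*=1$, the generation time has law $\pi$, and $I=1$. Hence
$$\kappa(1)=\frac{\nu-\bar s^2}{2(\nu+\bar s^2)},$$
which takes every value in $(-\frac12,\frac12)$ as $\pi$ varies.

Choose $(U^0)'$ equal to a positive constant near $-\infty$, increasing through $1$ in accordance with (5.1), and then decreasing to a negative constant. Normalise so that $\max U^0=0$ and $\int e^{U^0_\varepsilon/\varepsilon}dy=1$, and take $J$ large enough. All the hypotheses of [11] hold.

Here $\int p_\varepsilon\,dx$ is comparable to $p_\varepsilon(t,0,y)$. So the uniform bounds fail for both quantities. ∎

## 6 Concentration of the population density – proof of Theorem 1.4

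We work in slow variables. Since $U_\varepsilon\le C-c|y|+\overline qt$, the set $\mathcal S_t$ is compact and nonempty.

**Regularity at the maximum points.** This is a special case of a result of [2], and we recall the short argument. Let $\bar y\in\mathcal S_t$, and let $\phi$ solve (1.2) after time $t$ with the constant datum $U(t,\bar y)$. By comparison, $U\le\phi$.

For a short time, $\phi$ is given by the action along its characteristic issued from $\bar y$. By dynamic programming, $U\ge\phi$ on that curve. Hence an optimal curve ending at $(t,\bar y)$ can be prolonged as an optimal curve, and $(t,\bar y)\in\mathcal R$. In particular, $\partial_tU(t,\bar y)=H(\bar y,0)$.

**Limit points.** The derivative of $\exp(\int_0^t\rho_\varepsilon/\varepsilon)$ is $\varepsilon^{-1}\iint n_\varepsilon$. Therefore
$$m_\varepsilon(t)=n_\varepsilon(t)\Big/\Big(1+\int_0^{t/\varepsilon}\!\!\iint n_\varepsilon(t-\varepsilon\theta,x,y)\,dx\,dy\,d\theta\Big).\tag{6.1}$$

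The function $\varepsilon\log B^*_\varepsilon(t,\cdot)$ tends to $U(t,\cdot)$ locally uniformly, and is at most $C-c|y|$. So $B^*_\varepsilon(t,y)\,dy$, normalised to mass one, concentrates on $\mathcal S_t$. Its mass before normalisation tends to infinity, because $\max U(t,\cdot)\ge\underline qt>0$.

The ratio $n_\varepsilon(t-\varepsilon\theta,x,y)/B^*_\varepsilon(t,y)$ is at most $C\ell e^{-\underline q(s+\theta)}$, and $\ell\,dx\le ds$. By section 4, for $y$ near $\mathcal S_t$ this ratio converges locally uniformly to
$$\gamma(0,a)\,\ell\,e^{-(s+\theta)\partial_tU(t,y)}.$$
We pass to the limit in (6.1). The integral in $\theta$ produces the factor $1/H(y,0)$ in the denominator, and statement 2 follows.

**Total population and canonical equation.** The function $t\mapsto\max_yU(t,y)$ is semiconvex, hence differentiable outside a countable set. At a time of differentiability, $U(\cdot,\bar y)$ touches it from below for each $\bar y\in\mathcal S_t$. So $H(\cdot,0)=\frac d{dt}\max_yU$ on $\mathcal S_t$. By statement 2, every limit point of $\rho_\varepsilon(t)$ equals this number.

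Finally, a unique maximum point depends continuously on $t$, and $U$ is $C^2$ near it. We apply the implicit function theorem to $\nabla U(t,\bar y(t))=0$, and use $\partial_t\nabla U=\nabla_yH+D_y^2U\,\nabla_pH$. This gives the canonical equation. ∎

## 7 Construction and a priori estimates

### 7.1 Proof of Lemma 2.2

For $s\le R_\varepsilon$, the hypotheses give
$$\delta_j\phi\ge\delta_jw+\tfrac12\theta'(t)\min(s,1)-\varepsilon .$$
Consider the probability proportional to $kMe^{\delta_jw}$. Conditionally on $z$, the law of $s$ is proportional to $ke^\varphi$, with $-\overline qs\le\varphi\le-\underline qs$. Hence $s>R_\varepsilon$ has probability $O(\varepsilon)$, and the mean of $\min(s,1)\mathbf 1_{s\le R_\varepsilon}$ is at least $c$. Integrating the exponential of the inequality above gives (2.3).

For the last assertion, choose $y$ with $\max_tf(t,y)\ge\sup f-\varepsilon$. The time that attains this maximum cannot be positive. ∎

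### 7.2 Proof of Proposition 2.1

**Existence.** For $j=0$, replace $\Phi$ by $\Phi^\sharp$ and solve for $\partial_tv$. We obtain a differential equation for $v-V_0(0,\cdot)$ in $C_b(\mathbb R^n)$. Its right side is globally Lipschitz, and nondecreasing in the increments $v(t,y+z)-v(t,y)$. So it has a unique global solution and obeys the comparison principle. Statement 1 will show that only $\Phi$ is involved.

For $j=1$, the function $e^{v-V_1(0,\cdot)}$ solves a linear Volterra equation in $C_b(\mathbb R^n)$, with a positive kernel of norm at most $C\bar k(s)$. The Neumann series gives existence and comparison. The definitions of $\eta^0_\varepsilon$ and $q^0_\varepsilon$ give $N_j[V_j]=0$ at $t=0$, so $v_1$ is continuous across $t=0$.

**Statement 1.** Let $\underline v=V_j$ for $t\le0$, and $\underline v=V_j(0,\cdot)+\underline qt$ for $t>0$. Then $\delta_j\underline v(t,y)\ge\delta_jV_j(0,y)$ for $t>0$. So $\underline v$ is a subsolution, and $v_j\ge\underline v$.

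It follows that $v_j(t+h,y)\ge v_j(t,y)+\underline qh$ for $h>0$ and $t\le0$. The equation is autonomous, so by comparison this holds for all $t$. The upper bound is symmetric.

**Statement 2.** By (A2) and (A3), $\eta^0_\varepsilon$ and $q^0_\varepsilon$ are uniformly Lipschitz. This settles the case $t\le0$.

For $|h|\le1$, let $w=v_j(\cdot,\cdot+h)$. Shifting the trait in $k$ by $\varepsilon h$ changes each integral in $s$ by a relative amount $O(\varepsilon)$, by statement 1. Hence $N_j[w]=O(\varepsilon)$ for $t>0$. Lemma 2.2, with $\phi=v_j$ and $\theta=K\varepsilon t$, gives $w\le v_j+C$. We iterate for larger $h$.

**Statement 3.** We have
$$\delta_jV_j(t,y)-\delta_jV_j(0,y)=t\,[q^0_\varepsilon(\varepsilon y+\varepsilon z)-q^0_\varepsilon(\varepsilon y)]=O(\varepsilon|t||z|).$$
This gives the bound on $N_j[V_j]$. We then apply Lemma 2.2 with $w=V_j$, $\phi=v_j$ and $\theta'=K\varepsilon(2+t_+)$.

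**Statement 4.** Comparison with $V_0\pm C\varepsilon t^2$ gives $|v_0-V_0|\le C\varepsilon t_+^2$ for $t\le(T+2)/\varepsilon$. Write $h=(h_0,h')$. For $0\le t\le|h_0|$, the claim follows from this bound and the explicit form of $V_0$.

For $t\ge|h_0|$, let $\phi=\frac12(v_0(\cdot+h)+v_0(\cdot-h))$. Since $\partial_q^2\Phi=\nu\ge c$, the function $\Phi+C|y|^2$ is convex on $\mathbb R^n\times J$. Together with Hölder's inequality in $z$, this gives $N_0[\phi]\le C\varepsilon^2|h|^2$. So $\phi+C\varepsilon|h|^2(1+\varepsilon t)$ is a supersolution lying above $v_0$ at $t=|h_0|$. We conclude by comparison. ∎

### 7.3 Proof of Lemma 2.3

At a maximum point, $\delta_jv_j\le\delta_j\phi$ for $s,|z|\le R$. The exponent $\delta_jv_j$ is tame, so the remaining values of $(s,z)$ contribute $O(e^{-cR})$. Therefore
$$1\le\iint_{s,|z|\le R}k(s,\varepsilon y+j\varepsilon z)M(z)e^{\delta_j\phi}\,ds\,dz+Ce^{-cR}.$$
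We insert the expansions
$$\delta_j\phi=\omega\cdot D\phi+\tfrac12\,\omega_j\cdot D^2\phi\,\omega_j+O\big(|\omega|^2\operatorname{osc}D^2\phi\big),$$
$$k(s,\varepsilon y+j\varepsilon z)=k+j\varepsilon z\cdot\nabla_yk+O(\varepsilon^2|z|^2\bar k),$$
and take logarithms. The term containing $\nabla_yk$ gives $j\varepsilon\,\bar z\cdot\nabla_yG$, by the product structure of the measure. At a minimum point the inequalities are reversed, and the tail is simply dropped. ∎
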